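\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbf C}}
\newcommand{\rr}{{\mathbf R}}
\newcommand{\ov}{\overline}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}

\title[Convexity at hyperbolic CR singular points]{Polynomial convexity and Stein neighborhoods of real submanifolds at hyperbolic CR singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a real $n$-dimensional submanifold of class $C^2$ in $\cc^n$ is locally polynomially convex at every hyperbolic complex tangent. If the submanifold is compact and all its complex tangents are hyperbolic, then it has a basis of strongly pseudoconvex Stein neighborhoods that deformation retract onto it. No flatness is assumed. The local result extends to perturbations of products of hyperbolic quadrics which keep all their deck transformations, and it can fail when these are lost. We also show that at an isolated CR singularity with a non-degenerate homogeneous leading term, polynomial convexity is inherited from that term.
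\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Let $M$ be a real $n$-dimensional submanifold of a complex manifold $Y$ of complex dimension $n$. If $M$ is smooth and totally real, the square of the distance to $M$ is strictly plurisubharmonic near $M$. It follows that $M$ is locally polynomially convex and, when $M$ is compact, that thin tubes around it are Stein. This argument breaks down at a CR singular point, where the tangent space contains a complex line.

Bishop~\cite{Bi65} divided the points with exactly one such line into elliptic, parabolic and hyperbolic ones. Near an elliptic point he attached small analytic discs to $M$, so that both conclusions fail. The hull at such a point is understood in every dimension, through the work of Moser--Webster~\cite{MW83}, Kenig--Webster~\cite{KW84} and Huang~\cite{Hu98}. This paper deals with two problems about hyperbolic points.

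The first is whether $M$ is locally polynomially convex there. For $n=2$ this was proved by Freeman~\cite{Fr70} for flat surfaces, that is, surfaces which lie in a real hyperplane in suitable coordinates, and by Forstneri\v c and Stout~\cite{FS91} for all $C^2$ surfaces. For $n\geq3$ the singular points are not isolated: they form a submanifold of dimension $n-2$, which in general is not real analytic. Alagandala~\cite{Al25} obtained a positive answer in this case under additional hypotheses on the higher order terms.

The second is whether a compact $M$ with only hyperbolic CR singularities has small Stein neighborhoods that retract onto it. For $n=2$, Forstneri\v c~\cite{Fo92,Fo03} constructed them when the singularities agree with a special quadratic model, and Slapar~\cite{Sl04} when they are flat. To our knowledge the general case has been open even for real analytic surfaces. It cannot be reduced to the flat case, since a real analytic hyperbolic surface need not be flat~\cite{MW83}. See \cite{GS26,Ch26} for the present state of the normal form problem.

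We solve both problems in all dimensions. Our starting point is the idea of Moser--Webster~\cite{MW83} and Gong--Stolovitch~\cite{GS16}: the complexification of $M$ is a branched covering of the ambient space, and the ambient functions are the invariants of its deck transformations. In~\cite{GS16} this leads to convergent normal forms and to the hull at elliptic points. Here we use it to produce plurisubharmonic functions.

\subsection{Hyperbolic complex tangents}
Let $M$ be of class $C^2$, and suppose that $T_oM$ contains exactly one complex line, with linear coordinate $z$. Let $w$ be a holomorphic function near $o$ whose differential at $o$ is nonzero and vanishes on $T_oM$. The quadratic part of $w|_M$, restricted to the line, has the form
\begin{equation}\label{bishop}
az\ov z+b\ov z^2+cz^2 .
\end{equation}
The point $o$ is {\it hyperbolic} if $|a|<2|b|$ and {\it elliptic} if $|a|>2|b|$. These conditions do not depend on the choices made.

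We call $\rho$ a {\it regular defining function} of $M$ on an open set $U\subset Y$ if $\rho\geq0$ is continuous, $\rho^{-1}(0)=M\cap U$, and on $U\setminus M$ it is smooth, strictly plurisubharmonic and free of critical points. Such a function is plurisubharmonic on all of $U$.

\begin{thm}\label{local}
Let $M\subset\cc^n$, $n\geq2$, be a real $n$-dimensional submanifold of class $C^2$, and let $o\in M$ be hyperbolic. For every sufficiently small closed ball $B$ centered at $o$, the set $M\cap B$ is polynomially convex, and the holomorphic polynomials are dense in $C(M\cap B)$.
\end{thm}

\begin{thm}\label{global}
Let $M\subset Y$ be a compact real $n$-dimensional submanifold of class $C^2$ without boundary, all of whose CR singular points are hyperbolic. Then $M$ has a regular defining function $\rho$ on a neighborhood of $M$. For small $t>0$ the sets $U_t=\{\rho<t\}$ form a basis of smoothly bounded, strongly pseudoconvex Stein neighborhoods of $M$. Moreover, $M$ is a strong deformation retract of $U_t$, and the holomorphic functions on $U_t$ are dense in $C(M)$.
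\end{thm}

\subsection{Maximal complex tangents and deck transformations}
Let $n=2p$. Consider a real analytic perturbation of a product of hyperbolic quadrics,
\begin{equation}\label{prod}
M\colon\ w_j=F_j(z,\ov z)=\ell_j^2+O(|z|^3),\qquad \ell_j=\ov z_j+\kappa_jz_j,\quad 0\leq\kappa_j<1,
\end{equation}
where $z,w\in\cc^p$ and $1\leq j\leq p$. Treating $\ov z$ as an independent variable gives a $2^p$-sheeted branched covering $\pi_1(z,\ov z)=(z,F(z,\ov z))$. Its deck transformations are the germs of biholomorphisms $\tau$ with $\pi_1\circ\tau=\pi_1$. As in~\cite{GS16}, we say that $M$ satisfies {\it condition} D if there are $2^p$ of them.

\begin{thm}\label{deck}
Let $M$ be given by \eqref{prod}. Assume that $M$ satisfies condition {\rm D}, or that $p\leq2$. Then $M$ has a regular defining function near $0$, and it is locally polynomially convex at $0$. For $p=3$ both conclusions can fail without condition {\rm D}.
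\end{thm}

\subsection{Isolated CR singularities of higher order}
For surfaces with a degenerate CR singularity, local polynomial convexity has been studied for various classes of leading terms; see Bharali~\cite{Bh05} and Gorai--Karak--Mondal~\cite{GKM26}. Our method gives a general principle.

\begin{thm}\label{isolated}
Let $P\colon\cc^p\to\cc^p$ be a homogeneous polynomial map in $z,\ov z$ of degree $r\geq2$, with $\det(\partial P/\partial\ov z)\neq0$ for $z\neq0$. Assume that the graph of $P$ over the closed unit ball is polynomially convex. Then every $C^r$ graph $w=P(z,\ov z)+o(|z|^r)$ has a regular defining function near $0$, and it is locally polynomially convex at $0$.
\end{thm}

The hypothesis on the determinant cannot be dropped. The parabolic quadric $w=(\RE z)^2$ is polynomially convex, while $w=(\RE z)^2+(\IM z)^4$ bounds arbitrarily small discs. Thus at a non-isolated singularity, the convexity of the quadric alone does not decide the question. We do not treat parabolic points, nor the quadrics of complex type introduced in~\cite{GS16}.

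\subsection{Real three-manifolds}
For $n=2$, the adjunction inequality is an obstruction to deforming $M$ into a surface as in Theorem~\ref{global}; see~\cite{Fo03}. For $n=3$ there is no obstruction.

\begin{cor}\label{three}
Every closed smooth three-manifold embedded in a complex threefold is smoothly isotopic, within any given neighborhood, to a submanifold for which the conclusions of Theorem~$\ref{global}$ hold.
\end{cor}

\subsection{Outline and notation}
In section~\ref{secbar} we diagonalize the deck transformations of a hyperbolic quadric. Their invariants give plurisubharmonic barriers which are negative at infinity along the quadric. In section~\ref{sectan} we show that $M$, viewed at any point and any small scale, is close to a model having such barriers. In section~\ref{secpsh} we integrate the barriers over all points and scales. The integral is asymptotically homogeneous, and this rules out critical points. The results stated above are derived in sections~\ref{secproofs} and~\ref{secthree}.

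A two-sheeted covering was already used in~\cite{FS91}, in combination with Kallin's lemma. The device of absorbing the negative part of a Levi form by terms from the next scale is familiar from Catlin's work on hypersurfaces~\cite{Ca89}.

We abbreviate plurisubharmonic to psh. The {\it rank} of a map $f\colon\rr^n\to\cc^n$ at $u$ is the rank of the complex $n\times n$ matrix $f'(u)$. It equals $n$ exactly when $f$ is a totally real immersion near $u$. For a polynomial map $m\colon\rr^n\to\cc^n$ we write $X_m=m(\rr^n)$. An affine change of coordinates in $\cc^n$ is always complex affine.

\section{Deck transformations and barriers}\label{secbar}

In this section we single out the property of a model that will pass to its perturbations, and we verify it for the models that we need.

\subsection{Admissible models}
A {\it cone} is a polynomial map $m\colon\rr^n\to\cc^n$ whose components $m_i$ are homogeneous, of degrees $e_i\geq1$. Its dilations are $D_t=\operatorname{diag}(t^{e_i})$ for $t>0$. For $C>0$ we consider the tube
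\begin{equation}\label{tube}
T_C=\bigcup_{u\in\rr^n}\bigl\{Z\in\cc^n\colon |Z_i-m_i(u)|\leq C(1+|u|)^{e_i-1},\ 1\leq i\leq n\bigr\}.
\end{equation}

\begin{defn}\label{adm}
A cone $m$ {\it has barriers} if for all $C>0$ and $Z_0\in T_C\setminus X_m$ there is a continuous psh function $\psi$ on a neighborhood of $T_C$ such that $\psi(Z_0)>0$, while $\psi\leq0$ on $X_m$ and on the complement in $T_C$ of a bounded set.

A polynomial map $m$ is {\it admissible} if it has rank $n$ somewhere and if, for every $v_0$ at which its rank is minimal, $v\mapsto m(v_0+v)$ becomes a cone with barriers after an affine change of coordinates in $\cc^n$.
\end{defn}

Admissibility is preserved by affine changes of coordinates in $\rr^n$ and in $\cc^n$. If $m$ is admissible, then $X_m$ contains a totally real $n$-manifold. Hence an entire function vanishing on $X_m$ vanishes identically.

\subsection{Products of hyperbolic quadrics}

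\begin{prop}\label{quadric}
Write $\rr^n=\cc^q\times\rr^{n-2q}$ with $q\geq0$, and let $m(z,x)=(z,x,w)$, where
\begin{equation}\label{model}
w_j=s_j\ov z_j+t_j\bigl(a_jz_j\ov z_j+b_j\ov z_j^2+\ov z_jl_j(x)+H_j(z,x)\bigr),\qquad 1\leq j\leq q.
\end{equation}
Here $(s_j,t_j)\neq(0,0)$, $|a_j|<2|b_j|$, the $l_j$ are linear, and the $H_j$ are quadratic forms in $(z,x)$ not involving $\ov z$. Then $m$ is admissible.
\end{prop}

\begin{proof}
If $t_j=0$, we replace the components $z_j,w_j$ by $\RE z_j,\IM z_j$ and count these among the variables $x$. So we may assume that all $t_j=1$. The real linear map $z\mapsto a_jz+2b_j\ov z$ is invertible. Thus there is an affine function $c_j(x)$ with $a_jc_j+2b_j\ov c_j=-l_j-s_j$. We replace $z_j$ by $z_j-c_j(x)$ and subtract from $w$ an affine function of $(z,x)$. This removes $s_j$ and $l_j$. Rotating $z_j$ and scaling $w_j$, we arrive at
\[
w_j=a_jz_j\ov z_j+z_j^2+\ov z_j^2+H_j(z,x),\qquad 0\leq a_j<2,
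\]
with new forms $H_j$. The rank is $n$ when all $z_j\neq0$, and it is minimal exactly when $z=0$. A translation in $x$ changes $m$ by an affine map of $\cc^n$. It therefore suffices to show that this cone has barriers.

Denote the coordinates of $\cc^n$ by $(z,\zeta,w)$. Let $\lambda_j=e^{i\alpha_j}$, where $0<\alpha_j<\pi/2$ and $4\cos^2\alpha_j=2-a_j$. For $z_j=\lambda_js+\ov\lambda_jt$ with $s,t$ real, we have
\[
a_jz_j\ov z_j+z_j^2+\ov z_j^2=(2+a_j)(\RE z_j)^2-(2-a_j)(\IM z_j)^2=(4-a_j^2)\,st .
\]
So the complexification of $X_m$ has coordinates $(\xi,\eta,\zeta)$ in which its projection $\pi_1$ to $\cc^n$ is
\[
z_j=\xi_j+\eta_j,\qquad w_j=(4-a_j^2)\,\xi_j\eta_j+H_j(z,\zeta).
\]
The deck group is generated by the $q$ transpositions $\xi_j\leftrightarrow\eta_j$, and its orbits are the fibers of the proper map $\pi_1$. Furthermore,
\[
X_m=\pi_1(\Pi),\qquad \Pi=\{\xi_j\in\lambda_j\rr,\ \eta_j\in\ov\lambda_j\rr,\ \IM\zeta=0\}.
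\]

The cross $\lambda_j\rr\cup\ov\lambda_j\rr$ divides $\cc$ into four sectors. On a sector of opening $\beta$ put $\sigma_j(\xi)=|\xi|^{\pi/\beta}\sin(\pi\vartheta/\beta)$, where $\vartheta$ is the angle measured from one side. Then $\sigma_j\geq0$ is continuous and subharmonic on $\cc$, and it vanishes exactly on the cross. Define
\begin{align*}
\phi&=\sum_j\bigl(\sigma_j(\xi_j)+\sigma_j(\eta_j)+|\IM(\xi_j\eta_j)|\bigr)+|\IM\zeta|,\\
E&=\sum_j(\xi_j^N+\eta_j^N)+\sum_i\zeta_i^N .
\end{align*}
Both functions are invariant under the deck group. Hence $E$ is a holomorphic polynomial on $\cc^n$, and $E\circ D_t=t^NE$. Likewise $\phi$ is a continuous function on $\cc^n$. It is psh off the branch locus, and therefore everywhere. It satisfies $\phi(Z)\leq C(1+|Z|)^{N_0}$ for some $N_0$.

Since $\lambda_j^2$ is not real, two nonzero numbers on the same line of the cross have a non-real product. Thus the zero set of $\phi$ in the covering space is the union of the images of $\Pi$ under the deck group. In $\cc^n$ it is $X_m$.

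By Dirichlet's theorem on simultaneous approximation, we can choose an even $N>2N_0$ with $\RE\lambda_j^N>0$ for all $j$. Then $\RE E>0$ on $X_m\setminus\{0\}$. Let $Z\to\infty$ in $T_C$, let $u$ be as in \eqref{tube}, and put $t=|u|$. Then $t\to\infty$ and $D_{1/t}Z-m(u/t)\to0$. Hence $\RE E(Z)\geq ct^N$ with $c>0$, while $\phi(Z)=O(t^{2N_0})$. Given $Z_0\notin X_m$, the function
\[
\psi=\phi-\varepsilon\RE E
\]
is therefore a barrier for small $\varepsilon>0$.
\end{proof}

\subsection{Cones with an isolated singularity}

\begin{prop}\label{isocone}
If $P$ is as in Theorem~$\ref{isolated}$, then $m(z)=(z,P(z,\ov z))$ is admissible.
\end{prop}

\begin{proof}
The rank is $n=2p$ except at $0$, so we only need barriers. The function $h=|w-P(z,\ov z)|^2$ is strictly psh at the points of $X_m\setminus\{0\}$. Let $\chi(z)\geq0$ be smooth, with $\chi=0$ for $3\leq|z|\leq5$, and $\chi=1$ for $|z|\leq2$ and for $|z|\geq6$. Fix $\varepsilon>0$ so small that $h-\varepsilon\chi$ is psh on $\{1<|z|<7,\ h<\varepsilon\}$. On that set $g=\max(h-\varepsilon\chi,0)$ vanishes where $\chi=1$. So $g$ extends by zero to a psh function on
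\[
W=\{|z|<7,\ h<\varepsilon\}\cup\{|z|>6\}.
\]

Let $Z_0\in T_C\setminus X_m$. By \eqref{tube}, for large $t$ we have $D_{1/t}T_C\subset W$, and $Z_1=D_{1/t}Z_0$ lies in $\{|z|<1\}$. By homogeneity, $X_m\cap\{|z|\leq7\}$ is polynomially convex. Choose a polynomial $Q$ with $|Q|<1$ on this set and $|Q(Z_1)|>1$. Then $g_0=\max(|Q|-1,0)$ vanishes near this set. Hence $g_0\leq Ah$ on $\{|z|\leq5,\ h\leq\varepsilon\}$ for some constant $A$.

Put $\psi=\max(g_0,Ag)$ on $W\cap\{|z|<5\}$ and $\psi=Ag$ on $W\cap\{|z|>3\}$. The definitions agree on the overlap, where $g=h$. The function $\psi$ is psh, it vanishes on $X_m$ and for $|z|>6$, and $\psi(Z_1)>0$. Thus $\psi\circ D_{1/t}$ is a barrier.
\end{proof}

\section{Tangent models}\label{sectan}

We now describe the limits of $M$ under rescaling. It is important that the center of the rescaling is allowed to move.

\subsection{Rescaling}
A {\it chart} of $M$ consists of local holomorphic coordinates on $Y$, an integer $r\geq2$, an open ball $\Omega\subset\rr^n$, and a $C^r$ embedding $f$ of a neighborhood of $\ov\Omega$ into $\cc^n$ which parametrizes an open piece of $M$. We require that the vectors $\partial^\alpha f(u)$ with $1\leq|\alpha|\leq r$ span $\cc^n$ for each $u\in\ov\Omega$. For $\delta>0$ define
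\begin{gather*}
G^f_{u,\delta}=\sum_{1\leq|\alpha|\leq r}\frac{\delta^{2|\alpha|}}{(\alpha!)^2}\,\partial^\alpha f(u)\,\partial^\alpha f(u)^*,\\
\Phi^f_{u,\delta}(Z)=(G^f_{u,\delta})^{-1/2}(Z-f(u)),\qquad f_{u,\delta}(v)=\Phi^f_{u,\delta}(f(u+\delta v)).
\end{gather*}
The Hermitian matrix $G^f_{u,\delta}$ satisfies
\begin{equation}\label{gram}
c\,\delta^{2r}I\leq G^f_{u,\delta}\leq C\delta^2I,\qquad 0<\delta\leq1 .
\end{equation}
Since $G^f_{u,t\delta}\geq t^2G^f_{u,\delta}$ for $t\geq1$, we also have
\begin{equation}\label{mono}
|\Phi^f_{u,t\delta}(Z)|\leq t^{-1}|\Phi^f_{u,\delta}(Z)|,\qquad t\geq1 .
\end{equation}

Let $\cN$ be the compact set of polynomial maps $\sum_{1\leq|\alpha|\leq r}m_\alpha v^\alpha$ with $\sum m_\alpha m_\alpha^*=I$. The Taylor polynomial $\hat f_{u,\delta}$ of degree $r$ of $f_{u,\delta}$ at $0$ belongs to $\cN$. By \eqref{gram} and Taylor's theorem, $f_{u,\delta}-\hat f_{u,\delta}\to0$ in $C^r_{loc}(\rr^n)$ as $\delta\to0$, uniformly in $u$.

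The same definitions apply to the maps $f_{u,\delta}$, with the rescaled ball in place of $\Omega$. They also apply to $m\in\cN$, with $\Omega=\rr^n$, and then $\hat m_{u,\delta}=m_{u,\delta}$. Suppose that $g(v)=\Psi(f(u_1+\delta_1v))$, where $\Psi$ is affine and invertible. With $u=u_1+\delta_1v$ we have $G^g_{v,\delta}=\Psi'G^f_{u,\delta_1\delta}\Psi'^*$. Therefore
\begin{equation}\label{equiv}
\Phi^g_{v,\delta}\circ\Psi=U\Phi^f_{u,\delta_1\delta},\qquad \hat g_{v,\delta}=U\hat f_{u,\delta_1\delta},
\end{equation}
where the matrix $U=(G^g_{v,\delta})^{-1/2}\Psi'(G^f_{u,\delta_1\delta})^{1/2}$ is unitary.

\begin{defn}
A {\it tangent model} of $f$ at $u_0\in\Omega$ is a map $Um$, where $U$ is unitary and $m=\lim f_{u_\nu,\delta_\nu}\in\cN$ for some sequences $u_\nu\to u_0$ and $\delta_\nu\to0$.
\end{defn}

For a compact set $K\subset M$ we consider the following condition.

\medskip
\noindent{\bf Condition A.} {\it Each point of $K$ lies in $f(\Omega)$ for some chart $f$ whose tangent models at all points of $\Omega\cap f^{-1}(K)$ are admissible.}

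\subsection{Computation of the tangent models}

\begin{prop}\label{verify}
Condition {\rm A} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $M$ is of class $C^2$, and each point of $K$ is totally real or hyperbolic.
\item[(ii)] $M$ is as in Theorem~$\ref{isolated}$, and $K=\{0\}$.
\item[(iii)] $M$ is given by \eqref{prod}, $K=\{0\}$, and either condition {\rm D} holds or $p\leq2$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $u_\nu\to u_0$ and $\delta=\delta_\nu\to0$. We may take $u_0=0$, and we pass to subsequences freely. For a function $g$, let $Jg$ be the Taylor polynomial of degree $r$ of $g(u_\nu+\delta v)-g(u_\nu)$. The components of $\hat f_{u_\nu,\delta}$ are a basis of the span of $Jf_1,\dots,Jf_n$, orthonormal with respect to the coefficients. So if some bases of these spans converge to $n$ linearly independent polynomials, these polynomials are the components of the tangent model, up to a linear map of $\cc^n$.

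(i) We take $r=2$ and any coordinates and parametrization. At a totally real point $\delta^{-1}Jf\to f'(0)v$, which is the case $q=0$ of Proposition~\ref{quadric}.

At a hyperbolic point we make linear changes of coordinates so that $v=(z,x)\in\cc\times\rr^{n-2}$, the linear part of $\tilde f=(f_1,\dots,f_{n-1})$ is $(z,x)$, and $df_n(0)=0$. The quadratic part of $f_n$ is
\[
Q=az\ov z+b\ov z^2+\ov z\,l(x)+H(z,x),\qquad |a|<2|b| .
\]
In particular the spanning condition for a chart holds near $0$. For small $u$, the components of $d\tilde f(u)$ together with $d\ov z$ are a basis of the complex-valued linear forms on $\rr^n$. Write
\begin{equation}\label{beta}
df_n(u)=c(u)\cdot d\tilde f(u)+\beta(u)\,d\ov z .
\end{equation}
Here $c$ and $\beta$ are of class $C^1$ and vanish at $0$. Then $\delta^{-1}J\tilde f\to(z,x)$, and
\[
Jf_n-c(u_\nu)\cdot J\tilde f=\delta\beta(u_\nu)\ov z+\delta^2(Q+o(1)).
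\]
After division by $\delta(|\beta(u_\nu)|+\delta)$, this tends to $s\ov z+tQ$ with $|s|+t=1$. The model has the form \eqref{model}.

(ii) We take $f(z)=(z,F(z))$, where $M$ is the graph of $F$. Then $\partial^\alpha(F-P)(u)=o(|u|^{r-|\alpha|})$ for $|\alpha|\leq r$. If $u_\nu/\delta\to v_0\in\cc^p$, then $\delta^{-r}JF\to P(v_0+\cdot)-P(v_0)$, and Proposition~\ref{isocone} applies. If $|u_\nu|/\delta\to\infty$ and $u_\nu/|u_\nu|\to e$, then $\delta^{-1}|u_\nu|^{1-r}JF\to dP(e)$. In this case the model is linear and totally real.

(iii) We take $r=2$. Assume first condition D. We begin by writing $M$ in terms of squares, as in \cite[Proposition 2.8]{GS16}. The linear part of a deck transformation $\tau$ preserves $z$ and each $\ell_j^2$. So it multiplies $\ell_j$ by a sign $\epsilon_j(\tau)$. A germ of finite order that is tangent to the identity is the identity. Hence $(\epsilon_1,\dots,\epsilon_p)$ is an isomorphism of the deck group onto $\{\pm1\}^p$. Put
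\[
A_j=2^{-p}\sum_\tau\epsilon_j(\tau)\,\ell_j\circ\tau=\ell_j+O(2).
\]
In the coordinates $(z,A)$ the deck group consists of all changes of sign of $A_1,\dots,A_p$. The invariant map $F$ can thus be written as $F=h(z,A_1^2,\dots,A_p^2)$ with $h(z,w)$ holomorphic. Comparing quadratic terms gives $\partial_wh(0)=I$. So the biholomorphism $(z,w)\mapsto(z,h(z,w))$ takes $\{w_j=A_j(z,\ov z)^2\}$ onto $M$.

In the chart $f=(z,A_1^2,\dots,A_p^2)$ we have
\[
J(A_j^2)=2A_j(u_\nu)\,\delta\,(\ell_j+o(1))+\delta^2(\ell_j^2+o(1)).
\]
After division by $\delta(|A_j(u_\nu)|+\delta)$, this tends to $2s_j\ell_j+t_j\ell_j^2$ with $|s_j|+t_j=1$. Modulo linear functions of $z$, the limit has the form \eqref{model}.

The case $p=1$ is contained in (i). Let $p=2$ and $f=(z,F)$. If $u_\nu/\delta$ converges, the model is a translate of the quadric, as in (ii). Otherwise we may assume that $\delta=o(|u_\nu|)$ and that the first complex coordinate of $u_\nu$ has the larger modulus. The matrix $B=(\partial F/\partial\ov z)(u_\nu)$ then satisfies $|B_{11}|\geq c|u_\nu|$ and $B_{12},B_{21}=o(|u_\nu|)$. Modulo linear functions of $z$,
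\[
(\delta B_{11})^{-1}JF_1\to\ov z_1,\qquad JF_2-\frac{B_{21}}{B_{11}}JF_1=\delta\beta_\nu\ov z_2+\delta^2(\ell_2^2+o(1))
\]
for some numbers $\beta_\nu$. We conclude as in (i).
\end{proof}

\subsection{The distance adapted to the rescaling}
Fix a chart $f$ and a compact set $K'\subset\Omega$. Let $\cK\subset\cN$ be the set of tangent models at the points of $K'$. It is compact, by a diagonal argument. If $f_\nu=f_{u_\nu,\delta_\nu}\to m$, then \eqref{equiv} gives $m_{v,\delta}=\lim U_\nu\hat f_{u_\nu+\delta_\nu v,\delta_\nu\delta}$ with $U_\nu$ unitary. Hence
\begin{equation}\label{closed}
m_{v,\delta}\in\cK\qquad\text{for all } m\in\cK,\ v\in\rr^n,\ \delta>0 .
\end{equation}
Define
\[
d_f(Z)=\inf\{\delta>0\colon |\Phi^f_{u,\delta}(Z)|\leq1\text{ for some }u\in\ov\Omega\},
\]
and define $d_{f_\nu}$ and $d_m$ in the same way. In the situation of \eqref{equiv} we have
\begin{equation}\label{dequiv}
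d_g\circ\Psi=d_f/\delta_1 .
\end{equation}

Since $f$ is bi-Lipschitz on $\ov\Omega$, \eqref{gram} gives, for $\delta,\delta'\leq1$,
\[
|u-u'|\leq C_0\bigl(\delta|\Phi^f_{u,\delta}(Z)|+\delta'|\Phi^f_{u',\delta'}(Z)|\bigr).
\]
Taking $(u',\delta')=(u_\nu,\delta_\nu)$ and using \eqref{equiv}, we obtain
\begin{equation}\label{proper}
|v|\leq C_0\bigl(\delta|\Phi^g_{v,\delta}(W)|+|W|\bigr),\qquad W\in\cc^n,
\end{equation}
for $g=f_\nu$ and $\delta\leq1/\delta_\nu$. In the limit, \eqref{proper} holds for all $g\in\cK$ and $\delta>0$. It follows that $d_m$ vanishes exactly on $X_m$ for $m\in\cK$, and that the infimum is attained when it is positive. The same is true of $d_f$, whose zero set is $f(\ov\Omega)$.

\begin{lemma}\label{dcont}
Let $g_\nu\to m\in\cK$, where either $g_\nu\in\cK$, or $g_\nu=f_{u_\nu,\delta_\nu}$ with $u_\nu\to u_0\in K'$ and $\delta_\nu\to0$. If $W_\nu\to W$, then $d_{g_\nu}(W_\nu)\to d_m(W)$.
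\end{lemma}

\begin{proof}
The convergence is in $C^r_{loc}$. So $\Phi^{g_\nu}_{v,\delta}\to\Phi^m_{v,\delta}$ locally uniformly in $(v,\delta)$. If $\delta>d_m(W)$, then by \eqref{mono} there is $v$ with $|\Phi^m_{v,\delta}(W)|<1$. Hence $d_{g_\nu}(W_\nu)\leq\delta$ for large $\nu$.

If $\delta>\liminf d_{g_\nu}(W_\nu)$, then along a subsequence there are $v_\nu$ with $|\Phi^{g_\nu}_{v_\nu,\delta}(W_\nu)|\leq1$. They are bounded, by \eqref{proper}. Passing to a limit gives $d_m(W)\leq\delta$.
\end{proof}

\subsection{Change of chart}

\begin{lemma}\label{change}
Let $f,\tilde f$ be two charts, and let $\Gamma$ be the holomorphic transition between their coordinates. Let $u_\nu\to u_0\in\Omega$ and $\tilde u_\nu\to\tilde u_0\in\tilde\Omega$ parametrize the same points of $M$, and let $\delta_\nu\to0$. Assume that $f_{u_\nu,\delta_\nu}\to m$ and $\tilde f_{\tilde u_\nu,\delta_\nu}\to\tilde m$, where $m$ and $\tilde m$ are admissible. Then a subsequence of
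\[
\Gamma_\nu=\Phi^{\tilde f}_{\tilde u_\nu,\delta_\nu}\circ\Gamma\circ(\Phi^f_{u_\nu,\delta_\nu})^{-1}
\]
converges locally uniformly to an automorphism $\Psi$ of $\cc^n$. It satisfies $\Psi\circ m=\tilde m\circ L$ with $L\in GL_n(\rr)$.
\end{lemma}

\begin{proof}
Let $L$ be the derivative of $\tilde f^{-1}\circ\Gamma\circ f$ at $u_0$. Then $\Gamma_\nu\circ f_{u_\nu,\delta_\nu}\to\tilde m\circ L$ locally uniformly. Expand $\Gamma$ at $f(u_\nu)$ to the order $\tilde r$ of the second chart. By \eqref{gram}, on compact sets we get $\Gamma_\nu=P_\nu+O(\delta_\nu)$, where $P_\nu$ is a holomorphic polynomial map of degree at most $\tilde r$.

If the coefficients of $P_\nu$ were unbounded, a subsequence of $P_\nu/\|P_\nu\|$ would converge to a nonzero polynomial map vanishing on $X_m$. This is impossible. So a subsequence of $\Gamma_\nu$ converges. The same argument applies to $\Gamma_\nu^{-1}$, and the two limits are inverse to each other.
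\end{proof}

\section{Construction of plurisubharmonic functions}\label{secpsh}

This section is devoted to the proof of the following general statement.

\begin{thm}\label{general}
If a compact set $K\subset M$ satisfies condition {\rm A}, then $M$ has a regular defining function on a neighborhood of $K$ in $Y$.
\end{thm}

We first work in one chart. Let $f$, $K'$ and $\cK$ be as in section~\ref{sectan}, and assume that every $m\in\cK$ is admissible. For $m\in\cK$ put
\[
T(m)=\{d_m\leq2\},\qquad S(m)=\{|Z|\leq2,\ d_m\geq1/2\}.
\]
By Lemma~\ref{dcont}, $T(m)$ is closed and $S(m)$ is compact. Since $\Phi^m_{0,1}$ is the identity, \eqref{mono} gives $S(m)\subset T(m)\setminus X_m$.

\subsection{Barriers with compact support}

\begin{lemma}\label{bump}
There is a compactly supported function $\Theta\geq0$ on $\cN\times\cc^n$, continuous together with all its derivatives in $Z$, such that $\Theta(Um,UZ)=\Theta(m,Z)$ for unitary $U$, and such that the following hold for $m\in\cK$.
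\begin{enumerate}
\item[(i)] If $Z\in X_m$, then $(m,Z)\notin\supp\Theta$.
\item[(ii)] The Levi form of $\Theta(m,\cdot)$ is nonnegative at the points of $T(m)$.
\item[(iii)] At the points of $S(m)$, both $\Theta(m,\cdot)$ and the eigenvalues of its Levi form are at least $c$, where $c>0$ is independent of $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m\in\cK$. If $Z\in T(m)$, then $|\Phi^m_{u,2}(Z)|\leq1$ for some $u$. Let $\ell$ be a complex linear form such that $\ell\circ m$ has degree $e$. Then
\[
|\ell(Z-m(u))|\leq(\ell\, G^m_{u,2}\,\ell^*)^{1/2}\leq C(1+|u|)^{e-1}.
\]
So in coordinates in which $m$ is a cone, $T(m)$ lies in a tube \eqref{tube}.

Let $Z_0\in S(m)$, and let $\psi$ be a barrier for $Z_0$. Choose $R>|Z_0|$ with $\psi\leq0$ on $T(m)\cap\{|Z|\geq R\}$. For small $\varepsilon>0$, we regularize $\psi+\varepsilon|Z|^2-\psi(Z_0)/2$ by convolution near the compact set $T(m)\cap\{|Z|\leq R+1\}$. We obtain a smooth strictly psh function $\psi_1$ with $\psi_1(Z_0)>0$. It is negative at those points of this compact set which lie on $X_m$ or satisfy $|Z|\geq R$.

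Let $\varkappa$ be a smooth convex function with $\varkappa(t)=0$ for $t\leq0$ and $\varkappa'(t)>0$ for $t>0$. Let $\chi\geq0$ be a cutoff function equal to $1$ near $T(m)\cap\{|Z|\leq R\}$, supported in the domain of $\psi_1$ and in $\{|Z|<R+1\}$. Then $\chi\cdot\varkappa(\psi_1)$ has compact support disjoint from $X_m$. It is psh near $T(m)$, and it is positive and strictly psh near $Z_0$.

A finite sum $\theta_m$ of such functions is positive and strictly psh on a neighborhood of $S(m)$. Its support is a compact subset of $\{d_m>0\}$, and it is psh outside a compact subset of $\{d_m>2\}$. By Lemma~\ref{dcont}, these three properties of $\theta_m$ persist when $S(m)$ and $d_m$ are replaced by $S(m')$ and $d_{m'}$, for $m'\in\cK$ near $m$. We combine finitely many $\theta_m$ by a continuous partition of unity near $\cK$ in $\cN$. Averaging over the unitary group gives $\Theta$.
\end{proof}

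\subsection{Integration over points and scales}
There are a neighborhood $\Omega'\subset\Omega$ of $K'$ and constants $\delta_0\leq1$ and $R\geq2$ such that, for $u\in\Omega'$ and $\delta\leq\delta_0$,
\begin{equation}\label{support}
\Theta(\hat f_{u,\delta},\Phi^f_{u,\delta}(Z))\neq0\quad\Longrightarrow\quad
|\Phi^f_{u,\delta}(Z)|\leq R,\quad \delta/R\leq d_f(Z)\leq R\delta .
\end{equation}
Indeed, the two upper bounds follow from the compactness of $\supp\Theta$ and from \eqref{mono}. Suppose that the lower bound fails for every choice. Then there are $u_\nu\to u_0\in K'$, $\delta_\nu\to0$ and $Z_\nu$ with $d_f(Z_\nu)/\delta_\nu\to0$, such that $(\hat f_{u_\nu,\delta_\nu},\Phi^f_{u_\nu,\delta_\nu}(Z_\nu))$ converges to a point $(m,W)\in\supp\Theta$. By \eqref{dequiv} and Lemma~\ref{dcont}, $d_m(W)=0$. This contradicts Lemma~\ref{bump}(i).

The function $d_m(W)$ has a positive minimum on $\supp\Theta\cap(\cK\times\cc^n)$. In view of \eqref{closed} and \eqref{dequiv}, we may enlarge $R$ so that \eqref{support} also holds with any $m\in\cK$ in place of $f$, for all $u\in\rr^n$ and $\delta>0$.

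For an integer $k>n$ and $m\in\cK$, define
\begin{align*}
\rho_f(Z)&=\int_0^{\delta_0}\!\!\int_{\Omega'}\delta^{k-n-1}\,\Theta(\hat f_{u,\delta},\Phi^f_{u,\delta}(Z))\,du\,d\delta,\\
\rho_m(Z)&=\int_0^{\infty}\!\!\int_{\rr^n}\delta^{k-n-1}\,\Theta(m_{u,\delta},\Phi^m_{u,\delta}(Z))\,du\,d\delta .
\end{align*}
The function $\rho_f\geq0$ is continuous, by dominated convergence. By \eqref{support} and \eqref{gram}, it vanishes on $f(\ov\Omega)$ and is smooth elsewhere. If $Z$ ranges over a compact subset of $\cc^n\setminus X_m$, then \eqref{support} and \eqref{proper} confine the second integrand to a compact set of parameters $(u,\delta)$. So $\rho_m$ is smooth off $X_m$.

Suppose that $m,g\in\cK$ and $g(v)=\Psi(m(u_1+\delta_1v))$ with $\Psi$ affine. By \eqref{equiv}, the unitary invariance of $\Theta$, and a change of variables,
\begin{equation}\label{requiv}
\rho_g\circ\Psi=\delta_1^{-k}\rho_m .
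\end{equation}

\begin{lemma}\label{modelpsh}
For all sufficiently large $k$ and all $m\in\cK$, the function $\rho_m$ is positive and strictly psh on $\cc^n\setminus X_m$.
\end{lemma}

\begin{proof}
Let $Z\notin X_m$. Replace $m$ by $m_{u,\delta}$ and $Z$ by $\Phi^m_{u,\delta}(Z)$, where $(u,\delta)$ attains the infimum defining $d_m(Z)$. By \eqref{closed} and \eqref{requiv}, we may thus assume that $d_m(Z)=1$ and $|Z|\leq1$.

The value and the Levi form of the integrand at $Z$ vanish unless $1/R\leq\delta\leq R$ and $|u|\leq C_0(R^2+1)$. For these parameters the linear part of $\Phi^m_{u,\delta}$ and its inverse are bounded, uniformly in $m\in\cK$. By \eqref{dequiv}, the point $W=\Phi^m_{u,\delta}(Z)$ satisfies $d_{m_{u,\delta}}(W)=1/\delta$.

If $\delta\geq1/2$, then $W\in T(m_{u,\delta})$, and the integrand has a nonnegative Levi form at $Z$. The range $\delta<1/2$ contributes a Levi form of norm at most $C2^{-k}$.

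By uniform continuity there is $\varepsilon>0$, independent of $m$ and $Z$, such that $|\Phi^m_{u,1}(Z)|\leq2$ for $|u|\leq\varepsilon$. For such $u$ and $1\leq\delta\leq2$, \eqref{mono} shows that $W\in S(m_{u,\delta})$. This range contributes at least $c'>0$ to $\rho_m(Z)$, and at least $c'I$ to its Levi form. The constants $C$ and $c'$ do not depend on $k$. It suffices to take $C2^{-k}<c'$.
\end{proof}

\begin{lemma}\label{blowup}
Suppose that $u_\nu\to u_0\in K'$, $\delta_\nu\to0$ and $f_\nu=f_{u_\nu,\delta_\nu}\to m$. Then
\[
\delta_\nu^{-k}\,\rho_f\circ(\Phi^f_{u_\nu,\delta_\nu})^{-1}\longrightarrow\rho_m\qquad\text{in }C^\infty_{loc}(\cc^n\setminus X_m).
\]
\end{lemma}

\begin{proof}
By \eqref{equiv}, the value of the left side at $W$ is
\[
\iint\delta^{k-n-1}\,\Theta\bigl((\hat f_\nu)_{v,\delta},\Phi^{f_\nu}_{v,\delta}(W)\bigr)\,dv\,d\delta .
\]
The integral is over $u_\nu+\delta_\nu v\in\Omega'$ and $\delta\leq\delta_0/\delta_\nu$, and these domains exhaust $\rr^n\times(0,\infty)$. Let $W$ range over a compact subset of $\cc^n\setminus X_m$. By Lemma~\ref{dcont}, $d_{f_\nu}(W)$ lies between two positive constants for large $\nu$. By \eqref{support}, \eqref{dequiv} and \eqref{proper}, the integrand is then supported in a fixed compact set of parameters $(v,\delta)$. On that set it converges uniformly with all derivatives in $W$, because $f_\nu\to m$ in $C^r_{loc}$.
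\end{proof}

\subsection{Proof of Theorem~\ref{general}}
Choose finitely many charts $f^i$ as in condition A, and smooth functions $\chi_i\geq0$ on $Y$ with $\sum\chi_i>0$ on $K$. We arrange that $\chi_i$ has compact support in the $i$th coordinate neighborhood and that $M\cap\supp\chi_i\subset f^i(\Omega_i)$. In the $i$th chart we apply the above construction with $K'=(f^i)^{-1}(K\cap\supp\chi_i)$. We use one exponent $k$, large enough for Lemma~\ref{modelpsh} in every chart. Put
\[
\rho=\sum_i\chi_i\,\rho_{f^i}.
\]
This function is nonnegative and continuous, vanishes on $M$, and near $K$ it is smooth off $M$.

Suppose that it is not a regular defining function on any neighborhood of $K$. Then there are points $Z_\nu\notin M$, converging to some $o\in K$, at each of which $\rho$ vanishes, or $d\rho$ vanishes, or the Levi form is not positive definite.

We discard the indices with $o\notin\supp\chi_i$, and we assume that $\chi_1(o)>0$. In the first chart let $\delta_\nu=d_{f^1}(Z_\nu)>0$. Choose $u^1_\nu$ so that $W_\nu=\Phi_\nu(Z_\nu)$ has norm at most $1$, where $\Phi_\nu=\Phi^{f^1}_{u^1_\nu,\delta_\nu}$. Since $Z_\nu\to o$, we have $\delta_\nu\to0$, and then $f^1(u_\nu^1)\to o$ by \eqref{gram}. Let $u^i_\nu$ be the parameter of the same point of $M$ in the $i$th chart.

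Passing to a subsequence, we have $f^i_{u^i_\nu,\delta_\nu}\to m^i$ and $W_\nu\to W$. Lemma~\ref{dcont} gives $d_{m^1}(W)=1$, so $W\notin X_{m^1}$. Lemma~\ref{change} gives automorphisms $\Psi_i$ with $\Psi_i\circ m^1=m^i\circ L_i$. By \eqref{gram}, $\chi_i\circ\Phi_\nu^{-1}\to\chi_i(o)$ in $C^\infty_{loc}$. Hence Lemma~\ref{blowup} yields
\begin{equation}\label{limit}
\delta_\nu^{-k}\,\rho\circ\Phi_\nu^{-1}\longrightarrow\rho_\infty=\sum_i\chi_i(o)\,\rho_{m^i}\circ\Psi_i
\end{equation}
in $C^\infty$ near $W$. Here $\rho_{m^i}$ is formed with the function $\Theta$ of the $i$th chart. By Lemma~\ref{modelpsh}, $\rho_\infty$ is positive and strictly psh at $W$.

It remains to examine its differential. Let $v_1$ be a point where $m^1$ has minimal rank. Then $m^i$ has minimal rank at $v_i=L_iv_1$. By admissibility there are affine maps $D^i_t$, depending smoothly on $t>0$, with
\[
D^i_t(m^i(v))=m^i(v_i+t(v-v_i)).
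\]
Formula \eqref{requiv}, with $g=m=m^i$, gives $\rho_{m^i}\circ D^i_t=t^k\rho_{m^i}$. The holomorphic maps $D^i_t\circ\Psi_i$ and $\Psi_i\circ D^1_t$ agree on $X_{m^1}$, and therefore everywhere. Thus
\[
\rho_\infty\circ D^1_t=t^k\rho_\infty .
\]
Differentiating at $t=1$ and using $\rho_\infty(W)>0$, we find $d\rho_\infty(W)\neq0$. By \eqref{limit}, for large $\nu$ the function $\rho$ is positive, strictly psh and non-critical at $Z_\nu$. This contradiction proves the theorem. \qed

\section{Polynomial convexity and Stein neighborhoods}\label{secproofs}

We will use three known results.
\begin{enumerate}
\item[(a)] In a Stein manifold, the holomorphic hull of a compact set equals its hull with respect to the continuous psh functions; see \cite[Chapters IV and V]{Ho90}.
\item[(b)] A relatively compact strongly pseudoconvex domain which contains no compact analytic set of positive dimension is Stein~\cite{Gr58}.
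\item[(c)] Let $X\subset\cc^N$ be compact and polynomially convex. Let $X_0\subset X_1\subset X_2=X$ be closed sets, where $X_0$ is a point and each $X_j\setminus X_{j-1}$ is locally contained in a totally real $C^1$ submanifold. Then the polynomials are dense in $C(X)$. This is a case of \cite[Theorem 4.5]{SW12}.
\end{enumerate}

Let $\Sigma$ be the set of CR singular points of $M$. Near a hyperbolic point $o$ it is the zero set of the function $\beta$ in \eqref{beta}, whose linear part is $az+2b\ov z+l(x)$. So there $\Sigma$ is a $C^1$ graph over the variables $x$. Its tangent space at $o$ does not contain the only complex line of $T_oM$. Hence $\Sigma$ is totally real near $o$.

\subsection{The local statements}

\begin{proof}[Proof of Theorems~$\ref{local}$, $\ref{deck}$ and~$\ref{isolated}$]
By Proposition~\ref{verify} and Theorem~\ref{general}, $M$ has a regular defining function $\rho$ on an open ball $B_0$ centered at the given point. Let $B\subset B_0$ be a closed ball. The polynomial hull of $M\cap B$ lies in $B$. It equals the holomorphic hull in $B_0$, because $B_0$ is a Runge domain. By (a), it is contained in $\{\rho=0\}$. So $M\cap B$ is polynomially convex.

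The approximation statement in Theorem~\ref{local} follows from (c) with $X_1=\Sigma\cap B$. The last assertion of Theorem~\ref{deck} is shown by the next example.
\end{proof}

\begin{exmp}
Let $q(z)=(\ov z+z/2)^2$, and consider the cubic perturbation
\[
M\subset\cc^6\colon\quad w_1=q(z_1),\quad w_2=q(z_2)+z_1^2\ov z_3,\quad w_3=q(z_3)+z_1^2\ov z_2 .
\]
Put $\omega=e^{2\pi i/3}$. For $t>0$ let $o_t\in M$ be the point with
\[
z_1=t,\qquad z_2+2\ov z_2=\omega t^2,\qquad z_3+2\ov z_3=\ov\omega t^2 .
\]
Then $o_t\to0$ as $t\to0$. At $o_t$ the matrix
\[
\frac{\partial w}{\partial\ov z}=\begin{pmatrix}3t&0&0\\0&\omega t^2&t^2\\0&t^2&\ov\omega t^2\end{pmatrix}
\]
has rank $2$. So the tangent space contains exactly one complex line, which projects onto $\{(0,\zeta,-\ov\omega\zeta)\colon\zeta\in\cc\}$ in the $z$-space. The differential of $w_2-\omega w_3$, minus a complex linear function of $z$, vanishes on $T_{o_t}M$. The form \eqref{bishop} is
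\[
q(\zeta)-\omega q(-\ov\omega\zeta)=(1-\omega)\zeta\ov\zeta+(1-\omega^3)\ov\zeta^2+c\zeta^2 .
\]
Thus $a\neq0$ and $b=0$, so $o_t$ is elliptic. By Bishop's theorem~\cite{Bi65}, every neighborhood of $o_t$ in $M$ bounds analytic discs that are not contained in $M$. Hence no compact neighborhood of $0$ in $M$ is polynomially convex.
\end{exmp}

\subsection{The global statement}

\begin{proof}[Proof of Theorem~$\ref{global}$]
We apply Proposition~\ref{verify}(i) and Theorem~\ref{general} with $K=M$, and we restrict $\rho$ to a relatively compact neighborhood of $M$ in its domain. For small $t$, the sets $U_t$ are smoothly bounded and strongly pseudoconvex, and they form a neighborhood basis of $M$.

Let $V\subset U_t$ be a connected compact analytic set of positive dimension. Then $\rho$ is constant on $V$, and strict plurisubharmonicity off $M$ forces $V\subset M$. So $V\subset\Sigma$, which is impossible because $\Sigma$ is totally real. By (b), $U_t$ is Stein.

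Since $\rho$ has no critical points off $M$, each inclusion $U_s\subset U_t$ with $0<s<t$ is a homotopy equivalence. Choose $s$ and concentric tubular neighborhoods $N_1,N_2$ of $M$ with
\[
N_1\subset U_s\subset N_2\subset U_t .
\]
The inclusions $N_1\subset N_2$ and $U_s\subset U_t$ are homotopy equivalences. Hence $U_s\subset N_2$ has both a right and a left homotopy inverse. So all the inclusions in this chain are homotopy equivalences, and so is $M\subset U_t$. The latter is also a cofibration. Therefore $M$ is a strong deformation retract of $U_t$.

By (a), $M$ is holomorphically convex in $U_t$. A proper holomorphic embedding of $U_t$ in some $\cc^N$ makes it polynomially convex. Now (c) gives the approximation statement.
\end{proof}

\section{Real three-manifolds in complex threefolds}\label{secthree}

To prove Corollary~\ref{three} it suffices to make all CR singular points hyperbolic. We follow the scheme used for surfaces in~\cite{Fo92}. For links of complex tangents in $\cc^3$, see Kasuya--Takase~\cite{KT18}.

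We need Gromov's theorem on totally real embeddings in its relative form; see \cite[\S2.4.5]{Gr86} and \cite[\S19.4]{EM02}. Suppose that an embedding of a compact manifold with boundary is totally real near the boundary. Suppose also that its differential is homotopic to a totally real bundle map, through injective real bundle maps that are fixed near the boundary. Then a $C^0$-small isotopy, fixed near the boundary, makes the embedding totally real.

\begin{proof}[Proof of Corollary~$\ref{three}$]
Let $\iota\colon M\to Y$ be the embedding, and let
\[
\Lambda=\operatorname{Hom}_{\cc}\bigl(\det(TM\otimes\cc),\det\iota^*TY\bigr).
\]
A real bundle map $F\colon TM\to\iota^*TY$ is injective and totally real exactly where the section $\det F$ of $\Lambda$ is nonzero. Take a smooth section $s$ of $\Lambda$ transverse to the zero section. Its zero set is a link $L$, whose normal bundle $\Lambda|_L$ is trivial. Near each component of $L$ we choose coordinates $(x,z)\in(\rr/2\pi{\mathbf Z})\times\cc$ such that $s=\ov z$ in some trivialization of $\Lambda$.

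After a small isotopy, $\iota|_L$ is real analytic. The complexification of each component is an annulus with trivial normal bundle. So near its image there are holomorphic coordinates with values in $\cc^*\times\cc^2$ such that $\iota(x,0)=(e^{ix},0,0)$. In the trivialization of $\Lambda$ given by the two systems of coordinates, $s=c(x,z)\ov z$ with $c\neq0$. Let $l+1$ be the degree of $c(\cdot,0)$, and put
\[
g(x,z)=(e^{ix},z,e^{ilx}\ov z^2).
\]
Then $\det dg$ is a nonzero constant times $e^{i(l+1)x}\ov z$. The CR singular points of $g$ are those with $z=0$, and they are hyperbolic.

The Stiefel manifold $V_{5,2}$ is simply connected, so the normal differentials of $\iota$ and $g$ along $L$ are homotopic. By isotopy extension we can arrange that $\iota=g$ near $L$, using an isotopy that fixes $\iota(L)$ pointwise and is supported near it. We transport $\Lambda$ and $s$ along the isotopy, by the identity over $L$. By the choice of $l$, the quotient $\det d\iota/s$ extends to a nowhere vanishing function with a logarithm near $L$. So we can change $s$, creating no new zeros, to achieve $s=\det d\iota$ near a closed tubular neighborhood $N$ of $L$.

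Over the closure of $M\setminus N$, the bundle maps $F$ with $\det F=s$ form a bundle with the $2$-connected fiber $SL_3(\cc)$. It therefore has a section $F$ equal to $d\iota$ near $\partial N$. The injective real bundle maps form a bundle whose fiber is homotopy equivalent to $V_{6,3}$, which is also $2$-connected. Hence $F$ and $d\iota$ are homotopic over the $2$-skeleton, relative to $\partial N$. On each $3$-cell the remaining obstruction lies in $\pi_3(V_{6,3})$. Both maps
\[
\pi_3(SU(3))\to\pi_3(SO(6))\to\pi_3(V_{6,3})
\]
are onto, since $SO(6)/U(3)=\cc P^3$ has $\pi_3=0$ and $\pi_2(SO(3))=0$. So we can remove the obstruction by changing $F$ inside each cell.

Gromov's theorem now makes $\iota$ totally real outside $N$. The isotopy is fixed near $\partial N$ and is $C^0$-small, so it extends by the constant isotopy on $N$. The resulting submanifold has only hyperbolic CR singular points, and Theorem~\ref{global} applies.
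\end{proof}

\begin{thebibliography}{GKM26}

\bibitem[Al25]{Al25} H.~Alagandala, {\it Local polynomial convexity at hyperbolic CR-singularities in $M^n\subset\cc^n$}, preprint, 2025.

\bibitem[Bh05]{Bh05} G.~Bharali, {\it Surfaces with degenerate CR singularities that are locally polynomially convex}, Michigan Math. J. {\bf 53} (2005), 429--445.

\bibitem[Bi65]{Bi65} E.~Bishop, {\it Differentiable manifolds in complex Euclidean space}, Duke Math. J. {\bf 32} (1965), 1--21.

\bibitem[Ca89]{Ca89} D.~Catlin, {\it Estimates of invariant metrics on pseudoconvex domains of dimension two}, Math. Z. {\bf 200} (1989), 429--466.

\bibitem[Ch26]{Ch26} D.~Chen, {\it Sharpness of the Brjuno condition for hyperbolic Bishop surfaces}, arXiv:2611.30985.

\bibitem[EM02]{EM02} Y.~Eliashberg and N.~Mishachev, {\it Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem[Fo92]{Fo92} F.~Forstneri\v c, {\it Complex tangents of real surfaces in complex surfaces}, Duke Math. J. {\bf 67} (1992), 353--376.

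\bibitem[Fo03]{Fo03} F.~Forstneri\v c, {\it Stein domains in complex surfaces}, J. Geom. Anal. {\bf 13} (2003), 77--94.

\bibitem[FS91]{FS91} F.~Forstneri\v c and E.~L. Stout, {\it A new class of polynomially convex sets}, Ark. Mat. {\bf 29} (1991), 51--62.

\bibitem[Fr70]{Fr70} M.~Freeman, {\it Local holomorphic convexity of a two-manifold in $\cc^2$}, Rice Univ. Studies {\bf 56} (1970), 165--180.

\bibitem[GS16]{GS16} X.~Gong and L.~Stolovitch, {\it Real submanifolds of maximum complex tangent space at a CR singular point, I}, Invent. Math. {\bf 206} (2016), 293--377.

\bibitem[GS26]{GS26} X.~Gong and L.~Stolovitch, {\it A survey on normal forms of real submanifolds with CR singularity}, arXiv:2605.13157.

\bibitem[GKM26]{GKM26} S.~Gorai, S.~Karak and G.~M. Mondal, {\it Certain real surfaces in $\cc^2$ with degenerated CR singularities}, arXiv:2607.17016.

\bibitem[Gra58]{Gr58} H.~Grauert, {\it On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. {\bf 68} (1958), 460--472.

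\bibitem[Gro86]{Gr86} M.~Gromov, {\it Partial differential relations}, Springer, 1986.

\bibitem[Ho90]{Ho90} L.~H\"ormander, {\it An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[Hu98]{Hu98} X.~Huang, {\it On an $n$-manifold in $\cc^n$ near an elliptic complex tangent}, J. Amer. Math. Soc. {\bf 11} (1998), 669--692.

\bibitem[KT18]{KT18} N.~Kasuya and M.~Takase, {\it Knots and links of complex tangents}, Trans. Amer. Math. Soc. {\bf 370} (2018), 2023--2038.

\bibitem[KW84]{KW84} C.~Kenig and S.~Webster, {\it On the hull of holomorphy of an $n$-manifold in $\cc^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 11} (1984), 261--280.

\bibitem[MW83]{MW83} J.~Moser and S.~Webster, {\it Normal forms for real surfaces in $\cc^2$ near complex tangents and hyperbolic surface transformations}, Acta Math. {\bf 150} (1983), 255--296.

\bibitem[SW12]{SW12} H.~Samuelsson and E.~F. Wold, {\it Uniform algebras and approximation on manifolds}, Invent. Math. {\bf 188} (2012), 505--523.

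\bibitem[Sl04]{Sl04} M.~Slapar, {\it On Stein neighborhood basis of real surfaces}, Math. Z. {\bf 247} (2004), 863--879.

\end{thebibliography}

\end{document}
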